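\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.115in]{geometry}
\usepackage{hyperref}

\newcommand{\ba}{\backslash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\setenumerate{label=\rm(\roman*)}

\begin{document}

\title[A short proof of a Brooks-type theorem for choosability]{A short proof of the Brooks-type theorem for the $k$-choosability of graphs with maximum local edge-connectivity $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k \ge 3$, let $\mathcal{H}_k$ be the class generated under Haj\'os joins by $K_{k+1}$, or by the odd wheels if $k=3$.
Bastida and Brettell (2026) proved that a $2$-connected graph with maximum local edge-connectivity~$k$ can be coloured from any lists of size~$k$, except when it belongs to $\mathcal{H}_k$ and all the lists are equal.
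We give a short proof that relies only on Menger's theorem and the classical characterisation of degree-choosability.
The main step is to show that, once any edge is deleted from such a graph, every precolouring of a single vertex extends.
\end{abstract}

\maketitle

\section{Introduction}

By Brooks' Theorem~\cite{Brooks}, complete graphs and odd cycles are the only connected graphs whose chromatic number exceeds their maximum degree.
Vizing~\cite{Vizing} and Erd\H{o}s, Rubin, and Taylor~\cite{ERT} showed that list colouring brings no further exceptions.
A \emph{$k$-list assignment}~$L$ gives each vertex~$v$ of a graph a set $L(v)$ of $k$ colours, and it is \emph{uniform} if these sets are all equal.
An \emph{$L$-colouring} is a proper colouring in which each vertex~$v$ receives a colour from $L(v)$.
A graph that has an $L$-colouring for every $k$-list assignment~$L$ is \emph{$k$-choosable}.

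The maximum degree can be replaced by a smaller parameter.
The \emph{maximum local edge-connectivity} $\lambda(G)$ of a graph~$G$ is the largest number of edge-disjoint paths joining some two distinct vertices of~$G$.
For this parameter there are more exceptional graphs, built as follows.
Suppose that graphs $G_1$ and $G_2$ have just one vertex~$v$ in common, and that $vu_i$ is an edge of $G_i$ for $i \in \{1,2\}$.
Replacing the edges $vu_1$ and $vu_2$ of $G_1 \cup G_2$ by a new edge $u_1u_2$ gives a \emph{Haj\'os join} of $G_1$ and $G_2$.
Let $\mathcal{H}_k$ be the smallest class that is closed under Haj\'os joins and contains the odd wheels (if $k=3$) or the copies of $K_{k+1}$ (if $k \ge 4$).

\begin{theorem}[Stiebitz and Toft~\cite{ST}]
\label{stthm}
Let $k \ge 3$. A graph $G$ with $\lambda(G) \le k$ fails to be $k$-colourable precisely when one of its blocks is in $\mathcal{H}_k$.
\end{theorem}

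Bastida and Brettell found the corresponding result for list colouring; the classification also appears in Bastida's thesis~\cite{Bastida}.
The purpose of this paper is to give a short proof of it.

\begin{theorem}[{Bastida and Brettell~\cite[Theorems~1.3 and~9.3]{BB}}]
\label{mainthm}
Let $k \ge 3$, let $G$ be a $2$-connected graph with $\lambda(G) \le k$, and let $L$ be a $k$-list assignment of $G$.
Then $G$ has no $L$-colouring if and only if $G \in \mathcal{H}_k$ and $L$ is uniform.
In particular, $G$ is $k$-choosable if and only if $G \notin \mathcal{H}_k$.
\end{theorem}

We deduce Theorem~\ref{mainthm} from the following statement, which has no exceptional graphs.

\begin{theorem}
\label{extthm}
Let $k$, $G$, and $L$ be as in Theorem~\ref{mainthm}.
For every edge $e$, vertex $r$, and colour $c \in L(r)$, the graph $G \ba e$ has an $L$-colouring in which $r$ is coloured~$c$.
\end{theorem}

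\subsection{Our strategy}

If $L$ is not uniform, then there is an edge $e=rs$ and a colour $c \in L(r) \setminus L(s)$, and the colouring given by Theorem~\ref{extthm} is proper on $e$ too.
For uniform $L$ one could now quote Theorem~\ref{stthm}, but our lemmas settle that case in a few paragraphs, so we do not assume it.

We prove Theorem~\ref{extthm} by induction, allowing edges that forbid just one pair of colours.
If every vertex other than $r$ has degree at most~$k$, then a greedy colouring works.
Otherwise, we use at most $k$ edges to cut off a set $Y$ that avoids $r$ and has exactly one vertex~$h$ of degree more than~$k$.
A component of $G[Y]-h$ that meets only one edge of the cut can be replaced by an edge.
When there is no such component, a count of the edges in the cut shows that $Y$ can be replaced by a vertex or a triangle.

\subsection{Previous work}

Theorem~\ref{extthm} also follows from the results in \cite[Sections~8 and~9]{BB}.
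The route taken there characterises the non-colourable instances with one vertex of high degree, shows that every $2$-connected graph with $\lambda \le k$ on which a one-vertex precolouring can fail lies in a class~$\mathcal{T}_k$, and then follows forced colours through the Haj\'os joins that build~$\mathcal{T}_k$.
Our contribution is to prove Theorem~\ref{extthm} first, with the count in Lemma~\ref{keylemma} taking the place of these classifications.
The missing edge is what makes this possible: a reduction only has to keep one edge missing, and we never have to recognise the reduced graph.
We do not reprove the results of \cite{BB} on $\mathcal{T}_k$ or on $\Pi_2$-completeness.

Several of our tools are borrowed.
Polarised edges are due to Bastida and Brettell, as is the idea of simulating one side of a Haj\'os join by an ordinary or polarised edge; Lemma~\ref{linklemma} is a small special case of their simulation, proved here directly.
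Aboulker et al.~\cite[Lemma~3.2]{ABHMT} cut off a single vertex of high degree in the $k$-connected case, and we do so in general by the uncrossing argument of Gomory and Hu~\cite{GH}.
Replacing one side of an edge cut by a vertex or a clique is used in both \cite{ST} and \cite{BB}.
Our treatment of uniform lists follows the outline of~\cite{ST}.

\section{Preliminaries}

Fix an integer $k \ge 3$.
Graphs are finite and have no loops; parallel edges are permitted and count towards degrees.
A vertex is \emph{low} if its degree is at most~$k$, and \emph{high} otherwise.
A set $X \subseteq V(G)$ is \emph{connected} if it is non-empty and $G[X]$ is connected.
An edge \emph{leaves} $X$ if it has exactly one end in~$X$, and $d(X)$ is the number of such edges.

\subsection{Connectivity and blocks}

A graph is \emph{nonseparable} if it is connected, has at least two vertices, and has no cut vertex.
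Let $H$ be a connected graph with at least two vertices.
Its \emph{blocks} are its maximal nonseparable subgraphs, and an \emph{end-block} is a block containing at most one cut vertex of~$H$.
If $H$ has a cut vertex, then it has at least two end-blocks, and each of them contains a cut vertex.
For a block $B$, let $I(B)$ be the set of vertices of $B$ that are not cut vertices of~$H$.
The sets $I(B)$ are pairwise disjoint.

The next two lemmas show that our reductions preserve the hypotheses on~$G$.

\begin{lemma}
\label{bridgelemma}
Let $G$ be nonseparable, let $h \in V(G)$, and let $C \subseteq V(G) \setminus \{h\}$ be connected.
Suppose that exactly one edge $xy$ has $x \in C$ and $y \notin C \cup \{h\}$.
Then $h$ has a neighbour in $C$.
Moreover, the graph $G'$ obtained from $G-C$ by adding a new edge $hy$ is nonseparable, and $\lambda(G') \le \lambda(G)$.
\end{lemma}
\begin{proof}
Since $y$ is not a cut vertex, $h$ has a neighbour in $C$.
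Hence $G$ contains a subdivision of $G'$, and so $\lambda(G') \le \lambda(G)$.
As $G'$ arises by contracting $C \cup \{h\}$ to $h$, it is connected, and only $h$ could be a cut vertex.
But $G'-h$ is one of the two components of $(G-h) \ba xy$.
\end{proof}

Let $Y$ be a connected proper subset of $V(G)$.
To \emph{shrink $Y$ to a vertex} is to contract it, keeping all the edges that leave it.
If exactly three edges leave $Y$, and their ends in $Y$ are distinct, then we may also \emph{shrink $Y$ to a triangle}, by replacing $G[Y]$ with a triangle on these three ends.

\begin{lemma}
\label{cutlemma}
Let $G$ be nonseparable with $\lambda(G) \le k$, let $r \in V(G)$, and suppose that some vertex other than $r$ is high.
Then there is a connected set $Y \subseteq V(G) \setminus \{r\}$ such that
\begin{enumerate}
\item $d(Y) \le k$, and $Y$ contains exactly one high vertex; and
\item if $G'$ is obtained by shrinking $Y$ to a vertex or a triangle, then $G'$ is nonseparable and $\lambda(G') \le k$.
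\end{enumerate}
\end{lemma}
\begin{proof}
An \emph{$(s,t)$-cut} is a set $X \subseteq V(G)$ containing exactly one of the vertices $s$ and $t$; it is \emph{minimum} if $d(X)$ is as small as possible.
Let $X$ be a minimum $(s,t)$-cut, say with $s \in X$.
Then $d(X) \le k$ by Menger's theorem, and $X$ is connected, since discarding a component of $G[X]$ that avoids $s$ would lower $d(X)$.
Furthermore,
\begin{equation}
\label{uncross}
\text{for all distinct $u,v \in X$, some minimum $(u,v)$-cut is contained in $X$.}
\end{equation}
Indeed, let $Z$ be a minimum $(u,v)$-cut; by complementing, we may assume $t \notin Z$.
Then $X \cup Z$ is an $(s,t)$-cut, so $d(X \cup Z) \ge d(X)$.
The submodular inequality $d(X \cap Z) + d(X \cup Z) \le d(X)+d(Z)$ now shows that $X \cap Z$ is a minimum $(u,v)$-cut.

Choose a smallest set $Y \subseteq V(G) \setminus \{r\}$ that is a minimum $(h,t)$-cut for some high vertex $h \in Y$ and some vertex~$t$.
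Such sets exist, as we may take $t=r$.
If $Y$ contained two high vertices, then \eqref{uncross} would give a smaller choice.
So (i) holds.

The complement of $Y$ is also a minimum $(h,t)$-cut.
Hence $G-Y$ is connected and, by \eqref{uncross}, any two vertices outside $Y$ are separated by a set $Z$ that avoids $Y$ and has $d(Z) \le k$.
Shrinking $Y$ does not change $d(Z)$, and the vertices that replace $Y$ are low in $G'$.
So $\lambda(G') \le k$.
For $v \in V(G) \setminus Y$, the graph $G'-v$ is connected because $G-v$ is.
Each vertex that replaces $Y$ has a neighbour in the connected graph $G-Y$, so $G'$ is connected, and none of these vertices is a cut vertex either.
\end{proof}

\subsection{Degree-choosability}

We use the characterisation of degree-choosability only for $2$-connected graphs; see also~\cite{KSW}.

\begin{theorem}[Borodin~\cite{Borodin}; Erd\H{o}s, Rubin, and Taylor~\cite{ERT}]
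\label{dcthm}
Let $B$ be a simple $2$-connected graph in which each vertex $v$ has a list of at least $d_B(v)$ colours.
If $B$ has no proper colouring from these lists, then $B$ is a complete graph or an odd cycle, and all the lists are equal.
\end{theorem}

\section{Polar list colourings}

We adapt the definitions of \cite[Section~3]{BB}.
A \emph{polar assignment} of a graph gives each vertex $v$ a list $L(v)$, and makes each edge either \emph{ordinary} or \emph{polarised}.
An ordinary edge forbids its ends from having the same colour.
A polarised edge $uv$ either forbids one specified pair of colours at $(u,v)$, or forbids nothing, in which case it is \emph{void}.
A \emph{colouring} is a choice of a colour from each list such that no edge receives a pair that it forbids.
A \emph{$k$-polar assignment} is one in which every list has size~$k$.

Once one end of an edge is coloured, the edge rules out at most one colour in the list of its other end.
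We say that it \emph{removes} this colour.
Thus greedy colouring works as usual.

\begin{lemma}
\label{greedy}
Let $H$ be a connected graph with a polar assignment such that $|L(v)| \ge d_H(v)$ for every vertex $v$, with strict inequality for some vertex~$w$.
Then $H$ has a colouring.
\end{lemma}
\begin{proof}
Colour the vertices in order of non-increasing distance from $w$.
Each vertex other than $w$ has an uncoloured neighbour when its turn comes.
\end{proof}

\subsection{Sets of low vertices}

For the rest of this section, $G$ is a nonseparable graph with a $k$-polar assignment.
Let $X \subseteq V(G)$.
A \emph{precolouring around $X$} is a choice $\phi$ of a colour $\phi(u) \in L(u)$ for each vertex $u \notin X$ that has a neighbour in~$X$; it need not respect the edges of $G-X$.
For $v \in X$, let $L_\phi(v)$ consist of the colours in $L(v)$ that are not removed by an edge leaving~$X$.
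We call $\phi$ \emph{bad for $X$} if $G[X]$ has no colouring from the lists~$L_\phi$.
So a colouring of $G-X$ extends to $G$ unless the precolouring that it induces is bad for~$X$.

\begin{lemma}
\label{lowlemma}
Let $C$ be a connected set of low vertices, and let $\phi$ be bad for $C$.
\begin{enumerate}
\item Each $v \in C$ has $d_G(v)=k$ and $|L_\phi(v)| = d_{G[C]}(v)$. Each edge that leaves $C$ at $v$ removes a colour from $L(v)$, and no two remove the same colour.
\item No edge with an end in $C$ is void.
\item Each block $B$ of $G[C]$ is a complete graph or an odd cycle, and so is regular. If $|V(B)| \ge 3$, then $L_\phi$ is constant on $I(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=G[C]$.
For $v \in C$ we have $|L_\phi(v)| \ge k-(d_G(v)-d_H(v)) \ge d_H(v)$.
By Lemma~\ref{greedy}, both inequalities are equalities, which gives~(i).

If $H$ had a void edge, or an ordinary edge parallel to another ordinary edge, then we could delete it and colour each remaining component by Lemma~\ref{greedy}.
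So there is no such edge.
Together with (i), this gives~(ii).

Suppose that a polarised edge $uv$ of $H$ forbids $(a,b)$ and is not a bridge of $H$.
After deleting this edge, and deleting $a$ from $L_\phi(u)$, we can apply Lemma~\ref{greedy} with $w=v$ to colour $H$, a contradiction.
Hence $H$ is simple, and each block $B$ with at least three vertices has only ordinary edges.
Given such a block, colour each component of $H-V(B)$ by Lemma~\ref{greedy}, taking for $w$ a vertex with a neighbour in~$B$.
Each $v \in V(B)$ keeps at least $d_B(v)$ colours of $L_\phi(v)$, and the vertices of $I(B)$ keep all of theirs.
Now (iii) follows from Theorem~\ref{dcthm}.
\end{proof}

\subsection{Links}

Let $h$ be a vertex of $G$.
A \emph{link at $h$} is a connected set $C$ of low vertices, with $h \notin C$, such that exactly one edge joins $C$ to $V(G) \setminus (C \cup \{h\})$.
Note that this edge is a bridge of $G-h$.
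A \emph{link} is a link at some vertex.
We first show how links arise, and then show that a minimal link can be simulated by one edge.

\begin{lemma}
\label{twocolours}
Let $C$ be a connected set of low vertices, and let $h \notin C$ have a neighbour in $C$.
Suppose that two precolourings that are bad for $C$ give different colours to~$h$.
\begin{enumerate}
\item The edges between $h$ and $C$ are ordinary, and no two of them are parallel.
\item If $B$ is an end-block of $G[C]$ with $B \neq G[C]$, and no vertex of $I(B)$ has a neighbour outside $C \cup \{h\}$, then $V(B)$ is a link at~$h$.
\end{enumerate}
\end{lemma}
\begin{proof}
A polarised edge at $h$ removes a colour for at most one colour of $h$, and parallel ordinary edges cannot remove different colours.
So (i) follows from Lemma~\ref{lowlemma}(i).
In (ii), each vertex of $I(B)$ therefore has degree at least $k-1$ in~$B$.
As $B$ is regular, so does the cut vertex $z$ of $G[C]$ that lies in~$B$.
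But $z$ is low and has an edge to $C \setminus V(B)$, so this is the only edge leaving $V(B)$ at~$z$.
\end{proof}

\begin{lemma}
\label{linklemma}
Let $C$ be a link at $h$ that contains no smaller link, and let $xy$ be the edge with $x \in C$ and $y \notin C \cup \{h\}$.
Then either at most one precolouring is bad for $C$, or every bad precolouring gives $h$ and $y$ the same colour.
\end{lemma}
\begin{proof}
By Lemma~\ref{bridgelemma}, a precolouring around $C$ is a choice of colours for $h$ and $y$.
Let $\phi$ and $\phi'$ be any two distinct bad precolourings, and put $a=\phi(h)$ and $a'=\phi'(h)$.
We show that $\phi(y)=a$.

If we ignore $xy$, then Lemma~\ref{greedy} with $w=x$ gives a colouring of $G[C]$ that is compatible with the colour $a$ at~$h$.
This colouring is incompatible with at most one colour at~$y$.
Hence $a \neq a'$, and Lemma~\ref{twocolours} applies.
In particular, $x$ has degree $k-2$ or $k-1$ in $G[C]$, so $|C| \ge 2$, and every other vertex of $C$ has degree at least $k-1$ in $G[C]$.

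If $G[C]$ had a cut vertex, then an end-block $B$ with $x \notin I(B)$ would give a smaller link.
So $G[C]$ is a single block, and is therefore $(k-1)$-regular.
Thus $|C| \ge 3$, and any $v \in C \setminus \{x\}$ is adjacent to $h$.
By Lemma~\ref{lowlemma}(iii),
\[
L_\phi(x) = L(v) \setminus \{a\} \qquad\text{and}\qquad L_{\phi'}(x) = L(v) \setminus \{a'\}.
\]
The union of these sets is $L(v)$, so $L(x)=L(v)$.
Hence $xy$ removes $a$ from $L(x)$ under $\phi$, and removes $a'$ under~$\phi'$.
A polarised edge cannot do both, so $xy$ is ordinary and $\phi(y)=a$.
\end{proof}

\section{One higher-degree vertex}

In this section we consider a set $Y$ as in Lemma~\ref{cutlemma}.
We show that if $Y$ contains no link, then it can obstruct a colouring only in the way that a triangle does.

\begin{lemma}
\label{keylemma}
Let $G$ be a nonseparable graph with a $k$-polar assignment.
Let $Y$ be a connected proper subset of $V(G)$, with $d(Y) \le k$, that contains exactly one high vertex and contains no link.
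If $\phi$ is bad for $Y$, then
\begin{enumerate}
\item $k=3$ and $|Y| \ge 4$, and no edge of $G[Y]$ is void; and
\item exactly three edges leave $Y$, their ends in $Y$ are distinct, and $L_\phi$ gives these three ends the same list of size two.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be the high vertex in $Y$; note that $Y \neq \{h\}$, as $d(Y) \le k$.
For a vertex or subset $W$ of $Y$, let $f(W)$ be the number of edges between $W$ and $V(G) \setminus Y$.
Let $\mathcal{C}$ consist of the vertex sets of the components of $G[Y]-h$.
Each $C \in \mathcal{C}$ contains a neighbour of $h$, and has $f(C) \ge 2$, since $h$ is not a cut vertex and $C$ is not a link.

For $a \in L_\phi(h)$, let $\phi_a$ extend $\phi$ by giving $h$ the colour~$a$.
This induces a precolouring around each $C \in \mathcal{C}$; let $K_C$ be the set of colours $a \in L_\phi(h)$ for which it is bad for~$C$.
Since $\phi$ is bad for $Y$, the sets $K_C$ cover $L_\phi(h)$.
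Therefore
\[
\sum_{C \in \mathcal{C}} |K_C| \ge |L_\phi(h)| \ge k-f(h) \ge \sum_{C \in \mathcal{C}} f(C).
\]
So we may fix $C \in \mathcal{C}$ such that $K=K_C$ satisfies $|K| \ge f(C) \ge 2$.
Let $H=G[C]$.
By Lemmas~\ref{lowlemma}(i) and~\ref{twocolours}(i), the following hold for all $v \in C$ and $a \in K$.
\begin{enumerate}[label=\rm(\Alph*)]
\item If $v$ is not adjacent to $h$, then $f(v) = k-d_H(v)$ and $L_{\phi_a}(v) = L_\phi(v)$.
\item If $v$ is adjacent to $h$, then $f(v) = k-1-d_H(v)$ and $L_{\phi_a}(v) = L_\phi(v) \setminus \{a\}$. Moreover, $K \subseteq L_\phi(v)$ and $|L_\phi(v)| = d_H(v)+1$.
\end{enumerate}
As $|K| \ge 2$, it follows from (B) that $H$ has at least two vertices.

\begin{claim}
\label{countclaim}
Let $B$ be an end-block of $H$, and say that $B$ is $t$-regular.
\begin{enumerate}[label=\rm(\alph*)]
\item If $h$ has no neighbour in $I(B)$, then $f(I(B)) \ge k-1$.
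\item If $h$ has a neighbour in $I(B)$, then $|K| \le t+1 \le k-1$ and $f(I(B)) \ge k-2$.
\end{enumerate}
\end{claim}
\begin{subproof}
Some edge of $G$ leaves $V(B)$, so $1 \le t \le k-1$.
As $B$ is simple, $|I(B)| \ge t$.
In case (a), it follows from (A) that $f(I(B)) \ge t(k-t) \ge k-1$.

In case (b), we have $|K| \le t+1$ by (B).
Suppose that $t=k-1$.
Then $|V(B)| \ge 3$, so $L_{\phi_a}$ is constant on $I(B)$ for each $a \in K$, by Lemma~\ref{lowlemma}(iii).
By (A) and (B), the list $L_{\phi_a}(v)$ depends on $a \in K$ exactly when $v$ is adjacent to~$h$.
So every vertex of $I(B)$ is adjacent to $h$, and $f(I(B))=0$.
As $f(C)>0$, we have $B \neq H$.
But now $V(B)$ is a link by Lemma~\ref{twocolours}(ii), a contradiction.
Hence $t \le k-2$, and $f(I(B)) \ge t(k-1-t) \ge k-2$.
\end{subproof}

Suppose first that $H$ is a single $t$-regular block.
Then Claim~\ref{countclaim}(b) applies, so
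\[
t+1 \ge |K| \ge f(C) \ge |C|(k-1-t) \ge |C| \ge t+1.
\]
Equality holds throughout, so $t=k-2$ and $|C|=f(C)=k-1$.
As $f(Y) \le k$, it follows that $\mathcal{C}=\{C\}$ and $f(h) \le 1$.
But $h$ has at most one edge to each vertex of $C$, so $d_G(h) \le k$, a contradiction.

Thus $H$ has distinct end-blocks $B$ and $B'$.
Since $f(C) \le k < 2(k-1)$, Claim~\ref{countclaim}(b) applies to at least one of them.
Hence
\[
2(k-2) \le f(I(B)) + f(I(B')) \le f(C) \le |K| \le k-1.
\]
So $k=3$, and equality holds throughout.
In particular, $f(I(B))=f(I(B'))=1$, so Claim~\ref{countclaim}(b) applies to both blocks, with $t=1$.
That is, $I(B)=\{u\}$ and $I(B')=\{u'\}$ for neighbours $u$ and $u'$ of $h$, and (B) gives $L_\phi(u) = L_\phi(u') = K$.
As $f(C)=2$ and $f(Y) \le 3$, we again have $\mathcal{C}=\{C\}$.
Therefore $L_\phi(h)=K$, which forces $f(h)=1$.
This proves (ii), the three ends being $u$, $u'$, and~$h$.
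Finally, $Y$ also contains a cut vertex of $H$, so $|Y| \ge 4$; and each edge of $G[Y]$ has an end in $C$, so it is not void, by Lemma~\ref{lowlemma}(ii).
\end{proof}

\begin{corollary}
\label{trianglecor}
Let $G$ and $Y$ be as in Lemma~\ref{keylemma}, and suppose that some precolouring is bad for~$Y$.
Let $G'$ be obtained by shrinking $Y$ to a triangle of ordinary edges, where all surviving vertices and edges keep their lists and forbidden pairs.
Then, for every colouring of $G'$, its restriction to $G-Y$ extends to~$G$.
\end{corollary}
\begin{proof}
Otherwise the restriction is bad for $Y$, and then, by Lemma~\ref{keylemma}(ii), the triangle has been properly coloured with two colours.
\end{proof}

\section{Proofs of \texorpdfstring{Theorems~\ref{mainthm} and~\ref{extthm}}{Theorems 1.2 and 1.3}}

Theorem~\ref{extthm} follows from the next result by making $e$ void and all other edges ordinary.

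\begin{theorem}
\label{polarthm}
Let $G$ be a nonseparable graph with $\lambda(G) \le k$, with a $k$-polar assignment in which some edge is void.
For every vertex $r$ and colour $c \in L(r)$, there is a colouring of $G$ in which $r$ is coloured~$c$.
\end{theorem}
\begin{proof}
We use induction on $|V(G)|$.
If every vertex other than $r$ is low, then $V(G) \setminus \{r\}$ is a connected set of low vertices that contains an end of a void edge, and we are done by Lemma~\ref{lowlemma}(ii).
So assume that some vertex other than $r$ is high.

Suppose that some link avoids $r$, and let $C$ be a smallest one.
Say $C$ is a link at $h$, and let $G'$ be obtained from $G-C$ by adding an edge $hy$, as in Lemma~\ref{bridgelemma}.
By Lemma~\ref{linklemma}, we can make the new edge ordinary or polarised in such a way that it forbids every precolouring that is bad for~$C$; if there is none, we make it void.
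Now $G'$ has a void edge: a void edge of $G$ either survives in $G'$, or has an end in $C$, and then the new edge is void by Lemma~\ref{lowlemma}(ii).
By induction, $G'$ has a colouring in which $r$ is coloured~$c$.
It is not bad for $C$, so it extends to~$G$.

We may now assume that every link contains $r$.
Let $Y$ be given by Lemma~\ref{cutlemma}; then $Y$ contains no link, and $|Y| \ge 2$.
If no precolouring is bad for $Y$, shrink $Y$ to a vertex, give this vertex any list of size $k$, and make its incident edges void.
Otherwise, shrink $Y$ to a triangle as in Corollary~\ref{trianglecor}.
In either case the resulting graph $G'$ is smaller than $G$ and has a void edge; in the second case this is Lemma~\ref{keylemma}(i).
By Lemma~\ref{cutlemma}(ii) and induction, $G'$ has a colouring in which $r$ is coloured~$c$.
In either case, its restriction to $G-Y$ extends to~$G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
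No member of $\mathcal{H}_k$ is $k$-colourable, as Haj\'os~\cite{Hajos} observed.
Indeed, this is clear for $K_{k+1}$ and, when $k=3$, for odd wheels; and in a $k$-colouring of a Haj\'os join of $G_1$ and $G_2$, some $u_i$ differs in colour from $v$, which gives a $k$-colouring of~$G_i$.

If $L$ is not uniform, then there is an edge $e=rs$ and a colour $c \in L(r) \setminus L(s)$.
The colouring of $G \ba e$ given by Theorem~\ref{extthm} is then an $L$-colouring of~$G$.

It remains to show that if $G$ is nonseparable, has $\lambda(G) \le k$, and is not $k$-colourable, then $G \in \mathcal{H}_k$.
We use induction on $|V(G)|$.
Give every vertex the list $\{1,\dotsc,k\}$, and make every edge ordinary.
Applying Theorem~\ref{polarthm} with one edge at a time made void shows that every proper subgraph of $G$ is $k$-colourable.

Suppose first that $G-v$ has a bridge $u_1u_2$, for some vertex $v$.
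For $i \in \{1,2\}$, let $C_i$ be the vertex set of the component of $(G-v) \ba u_1u_2$ containing $u_i$, and let $G_i$ be obtained from $G[C_i \cup \{v\}]$ by adding a new edge~$vu_i$.
Then $G$ is a Haj\'os join of $G_1$ and $G_2$.
By Lemma~\ref{bridgelemma}, each $G_i$ is nonseparable and has $\lambda(G_i) \le k$.
Suppose that $G_1$ has a $k$-colouring.
It gives $v$ and $u_1$ different colours, so, as $k \ge 3$, we can permute the colours in a $k$-colouring of $G[C_2 \cup \{v\}]$ so that the two colourings agree at $v$, and give $u_1$ and $u_2$ different colours.
This colours $G$, a contradiction.
So $G_1$, and likewise $G_2$, is not $k$-colourable.
By induction both are in $\mathcal{H}_k$, and hence so is~$G$.

We may therefore assume that no graph $G-v$ has a bridge.
In particular, $G$ has no link.
Let $r$ be a vertex of maximum degree, and suppose that all other vertices are low.
Every colour at $r$ is bad for $V(G) \setminus \{r\}$.
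So, by Lemmas~\ref{lowlemma} and~\ref{twocolours}, each vertex other than $r$ has degree $k$ and at most one edge to $r$, and $G-r$ is a single block, which is a complete graph or an odd cycle.
As this block is regular, all its vertices are adjacent to~$r$.
Thus $G \cong K_{k+1}$, or $k=3$ and $G$ is an odd wheel.

Finally, suppose that some vertex other than $r$ is high, so that $r$ is high too.
Let $Y$ be given by Lemma~\ref{cutlemma}.
The graph $G-Y$ has a $k$-colouring, and this is bad for~$Y$.
By Lemma~\ref{keylemma} and Corollary~\ref{trianglecor}, we have $k=3$, and shrinking $Y$ to a triangle $T$ gives a smaller graph $G'$ that is not $3$-colourable.
By Lemma~\ref{cutlemma}(ii) and induction, $G' \in \mathcal{H}_3$.
In $G'$ the vertex $r$ is high and the three vertices of $T$ are low, so $G'$ is not an odd wheel.
Hence $G'$ is a Haj\'os join of two members of $\mathcal{H}_3$, with common vertex $v$ and new edge $e$, say.
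Members of $\mathcal{H}_3$ have minimum degree at least three, so $d_{G'}(v) \ge 4$, and $v$ is not in~$T$.
The edge $e$ is a bridge of $G'-v$, so it is not an edge of $T$, and is therefore an edge of~$G$.
A cycle through $e$ in $G-v$ would give one in $G'-v$, on rerouting its passages through $Y$ along~$T$.
So $e$ is a bridge of $G-v$, a contradiction.
\end{proof}

\end{document}
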